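\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Large powers of Morse functions]{The Nirenberg problem on $S^2$ and $S^3$ for large powers of Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{prescribed scalar curvature, Nirenberg problem, a priori estimates, exact multiplicity}
\subjclass[2020]{35J61, 35B44, 53C21}

\begin{abstract}
Let $K$ be a positive Morse function on $S^2$ or $S^3$. We prove that, for large $\la$, the power $K^\la$ is the curvature of a metric conformal to the round one if and only if $K$ has at least two critical points with negative Laplacian. On $S^3$ we find all such metrics, their exact number and their Morse indices. On $S^2$ we find the exact number when $K$ attains its maximum only once. No symmetry or index-count condition is assumed, and the Laplacian may vanish at critical points.
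\end{abstract}

\maketitle

\section{Introduction}

Let $N\in\{2,3\}$ and let $g_0$ be the round metric of the unit sphere $S^N\subset\R^{N+1}$. Nirenberg's problem asks for a description of the scalar curvatures ($N=3$) or Gauss curvatures ($N=2$) of the metrics $g$ pointwise conformal to $g_0$. For $g=\varphi^4g_0$ and $g=e^{2\varphi}g_0$, respectively, the equations are
\begin{align}
-8\Delta\varphi+6\varphi&=K\varphi^5,\quad \varphi>0\quad\text{on }S^3,\label{eq:3d}\\
-\Delta\varphi+1&=Ke^{2\varphi}\quad\text{on }S^2.\label{eq:2d}
\end{align}
Throughout, $K$ is smooth and positive. Not every such function occurs, because of the Kazdan--Warner identities \cite{KW}
\begin{equation}\label{eq:KW}
\int_{S^N}\langle\nabla K,\nabla x_j\rangle_{g_0}\,dV_g=0,\qquad j=1,\dots,N+1.
\end{equation}

The main sufficient condition is an index count. Let $K$ be a Morse function with
\begin{equation}\label{eq:nd}\tag{nd}
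\Delta K(\theta)\ne0\quad\text{whenever }\nabla K(\theta)=0 .
\end{equation}
Then there is a solution if
\begin{equation}\label{eq:d}
d:=(-1)^N\sum_{\nabla K(\theta)=0,\ \Delta K(\theta)<0}(-1)^{\ind(\theta)}-1\neq0,
\end{equation}
where $\ind(\theta)$ is the Morse index of $K$ at $\theta$. See \cite{CY88,Han,CGY} for $N=2$ and \cite{BC,CGY,SZ,Li95} for $N=3$. Schneider \cite{Sch1,Sch2} studied Morse functions on $S^3$ that violate \eqref{eq:nd}. He showed that the a priori bound and the index count are then governed by a nonlocal coefficient $a_0(\theta)$ and, when it vanishes, by terms of higher order.

These results, and the Morse inequalities of \cite{SZ,BA}, bound the number of solutions from below. They do not decide solvability when $d=0$ and the inequalities hold; see \cite{And} for the structure of the degree zero region on $S^2$. Necessary and sufficient conditions are known for non-degenerate rotationally symmetric functions \cite{XY,CL01}, and near the constants the problem reduces to finite dimensions \cite{CY91,AGP}. In dimensions five and higher, Malchiodi and Mayer \cite{MM} proved that two critical points with negative Laplacian suffice if $K$ satisfies \eqref{eq:nd} and is sufficiently pinched. In dimensions two and three this is false, however strong the pinching \cite{Str,MM}.

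We consider functions far from the constants. The powers $K^\la$, $\la>0$, all have the same critical points, the same signs of the Laplacian at these points, and the same $d$. For large $\la$ the existence problem has a complete answer.

\begin{theorem}\label{t:iff}
Let $N\in\{2,3\}$ and let $K$ be a positive Morse function on $S^N$. There is $\la_0=\la_0(K)$ such that for every $\la\ge\la_0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $K^\la$ is the curvature of a metric pointwise conformal to $g_0$;
\item[(b)] $K$ has at least two critical points at which $\Delta K<0$.
\end{enumerate}
\end{theorem}

We can also count the solutions. Set
\begin{align*}
\cP&:=\{\theta: K(\theta)=\max K\}, & m&:=|\cP|,\\
\cL&:=\{\theta\notin\cP:\nabla K(\theta)=0,\ \Delta K(\theta)<0\}, & l&:=|\cL|.
\end{align*}
We write $X\asymp Y$ if $X/Y$ stays between two positive constants.

\begin{theorem}\label{t:three}
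Let $K$ be a positive Morse function on $S^3$. For large $\la$, equation \eqref{eq:3d} with curvature $K^\la$ has exactly
\[
2^m-m-1+l
\]
solutions. They are non-degenerate critical points of the energy, and they are the following.
\begin{enumerate}
\item[(I)] For each $\theta\in\cL$ there is one solution with a single bubble at $\theta$, of width $\mu\asymp\la^{5/2}(K(\theta)/\max K)^\la$. Its Morse index is $5-\ind(\theta)$.
\item[(II)] For each $J\subset\cP$ with $|J|\ge2$ there is one solution with a bubble of width $\mu\asymp1/\la$ at every point of $J$. Its Morse index is $|J|$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:two}
Let $K$ be a positive Morse function on $S^2$ with $m=1$. For large $\la$, equation \eqref{eq:2d} with curvature $K^\la$ has exactly $l$ solutions. For each $\theta\in\cL$ one of them is a bubble at $\theta$, whose width $\mu$ satisfies $\log(1/\mu)\asymp\la^{-2}(\max K/K(\theta))^\la$.
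\end{theorem}

For generic $K$ we have $m=1$. The first maximum in \eqref{eq:d} then cancels the term $-1$, and every other term of the sum corresponds to an actual solution, whether or not the terms cancel. For any $m$, the signs of the solutions in Theorem \ref{t:three} add up to $d$. Condition \eqref{eq:nd} is not needed, and critical points with $\Delta K=0$ contribute nothing. We know of no earlier necessary and sufficient condition, or exact count, that applies without symmetry and away from the constants. The threshold $\la_0$ comes from a compactness argument, and we make no claim for $\la<\la_0$.

As an example take $K=\exp(\frac12x_1^2+bx_2+\eps x_1)$ with $b>0$, $b\ne 1,\frac1N$, and $\eps\neq0$ small depending on $b$. For $b<1$ there are two local maxima of different heights, a minimum, and a saddle at which $\Delta K$ has the sign of $1-Nb$. For $b>1$ there are only two critical points. For large $\la$ the number of solutions is therefore
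\[
1\ \text{ if }b<\tfrac1N,\qquad 2\ \text{ if }\tfrac1N<b<1,\qquad 0\ \text{ if }b>1 .
\]
In the last two cases $d=0$.

We now describe the proof. The usual a priori estimates require uniform bounds for $\log K$ and its gradient, which fail for $K^\la$. Their conclusion that only one bubble can form fails as well, as (II) shows. In Section \ref{s:prel} we introduce a variable length on which $K^\la$ is comparable to a constant, and we write the Pohozaev identity as a double integral with positive kernel. Integral forms of this identity were used in \cite{JLX}. In Section \ref{s:blow} we show, without any assumption on the energy, that every solution on $S^3$ is close to one of the shapes (I), (II). The local step follows the analysis of simple blow-up in \cite{SZ,Li95}. Section \ref{s:red} contains a finite dimensional reduction in the manner of \cite{BC,AGP,Sch1}. Solutions of type (I) come from the competition between $\Delta K(\theta)$ and the coefficient $a_0(\theta)$ of \cite{Sch1}, which here is positive and exponentially large. Those of type (II) are related to the multi-bump solutions of \cite{Li93}. Section \ref{s:two} treats $S^2$, and the theorems are proved in Section \ref{s:proofs}.

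\section{Preliminaries}\label{s:prel}

Put $f:=\log(K/\max K)$ and $k:=e^{\la f}$. The function $f$ has the same critical points as $K$, with the same indices and the same signs of the Laplacian. Since constant factors in the curvature play no role, we study
\begin{equation}\label{eq:main}
Lu:=-\Delta u+\tfrac34u=3ku^5,\ u>0\quad(N=3),\qquad -\Delta u+1=ke^{2u}\quad(N=2).
\end{equation}
We argue along sequences $\la\to\infty$, omit the index of the sequence, and pass to subsequences freely. Positive constants $c,C$ do not depend on $\la$. Distances and balls $B(\xi,r)$ on $S^N$ are chordal, and $B_r$ is the ball about $0$ in $\R^N$.

As $f$ is a Morse function, $-f\asymp\dist(\cdot,\cP)^2$ and $|\nabla f|\le C\dist(\cdot,\cP)$. In particular $k\ge c$ on $B(P,\la^{-1/2})$ for $P\in\cP$. Define
\[
\sigma:=c_0\big(\la^{1/2}+\la|\nabla f|\big)^{-1},\qquad\text{so that}\qquad c/\la\le\sigma\le c_0\la^{-1/2}.
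\]
The function $c_0/\sigma$ is $C\la$-Lipschitz and bounds $|\nabla\log k|$. Hence we can fix $c_0<1$ so small that on every ball $B(\xi,4\sigma(\xi))$ both $\sigma$ and $k$ are within a factor $2$ of their values at $\xi$. Moreover $\sigma|\nabla k|+\sigma^2|D^2k|\le Ck$, and for $j,t\ge0$
\begin{equation}\label{eq:gauss}
\int_{\{\dist(\cdot,\cP)\ge t\la^{-1/2}\}}k\sigma^{-j}\le C_j\la^{(j-N)/2}e^{-ct^2}.
\end{equation}

Let $\cS_\theta:\R^N\to S^N\setminus\{-\theta\}$ be stereographic coordinates with $\cS_\theta(0)=\theta$ and $\cS_\theta^*g_0=\rho^2dx^2$, where $\rho=(1+|x|^2/4)^{-1}$. Then
\[
|\cS_\theta(x)-\cS_\theta(z)|=\rho(x)^{1/2}\rho(z)^{1/2}|x-z|.
\]
We write $f_\theta=f\circ\cS_\theta$ and $k_\theta=k\circ\cS_\theta$, and note that $\Delta f_\theta(0)=\Delta f(\theta)$. A solution is represented by $u_\theta=\rho^{1/2}u\circ\cS_\theta$ if $N=3$, and by $u_\theta=u\circ\cS_\theta+\log\rho$ if $N=2$. Green's formula gives
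\begin{align}
u(\xi)&=\int\frac{d\nu(\xi')}{|\xi-\xi'|}, & d\nu&:=\tfrac3{4\pi}ku^5\,dV &&(N=3),\label{eq:G3}\\
u(\xi)&=\text{const}-2\int\log|\xi-\xi'|\,d\nu(\xi'), & d\nu&:=\tfrac1{4\pi}ke^{2u}\,dV&&(N=2),\label{eq:G2}
\end{align}
and $\nu$ has mass $1$ if $N=2$. The same formulas hold in $\R^N$ for $u_\theta$ and $k_\theta$, with Euclidean distance and volume, and they persist under translation and rescaling. For $N=3$ the measure $d\nu_\theta(z)/|z|$ on $\R^3$ corresponds to $d\nu(\xi)/|\xi-\theta|$ on $S^3$.

\begin{lemma}\label{l:poh}
Let $u$ and $k>0$ be smooth and satisfy \eqref{eq:G3} or \eqref{eq:G2} in $\R^N$, with $\nu(\R^2)=1$ in the second case. Put $E=ku^6$, $c_3=4\pi$ if $N=3$, and $E=ke^{2u}$, $c_2=8\pi$ if $N=2$. Then for $r>0$
\begin{equation}\label{eq:P1}
r\int_{\partial B_r}E-\int_{B_r}(x\cdot\nabla\log k)E=c_N\int_{|x|<r}\int_{|z|>r}\frac{|z|^2-|x|^2}{|x-z|^N}\,d\nu(z)\,d\nu(x).
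\end{equation}
For $N=3$ we also have
\begin{equation}\label{eq:P2}
\int_{\partial B_r}E\,\frac xr-\int_{B_r}u^6\nabla k=8\pi\int_{|x|<r}\int_{|z|>r}\frac{z-x}{|x-z|^3}\,d\nu(z)\,d\nu(x).
\end{equation}
\end{lemma}

\begin{proof}
The integral $\int(|z|^2-|x|^2)|x-z|^{-N}d\nu(z)$ equals $2x\cdot\nabla u+u$ if $N=3$, and $x\cdot\nabla u+1$ if $N=2$. Insert this in $\operatorname{div}(xE)$ and integrate over $B_r$. The kernel is antisymmetric, so $B_r\times B_r$ contributes nothing. Integrating $\nabla E$ gives \eqref{eq:P2} in the same way.
\end{proof}

By \cite{CGS}, the positive solutions of $-\Delta U=3U^5$ in $\R^3$ are the \emph{bubbles}
\[
U_{\mu,y}(x)=\mu^{1/2}(\mu^2+|x-y|^2)^{-1/2},\qquad \mu>0,\ y\in\R^3 .
\]
By \cite{CL91}, the solutions of $-\Delta U=e^{2U}$ in $\R^2$ with $\int e^{2U}<\infty$ are the functions $\log\frac{2\mu}{\mu^2+|x-y|^2}$, and they have $\int e^{2U}=4\pi$. We call $\mu$ the width.

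\section{Blow up analysis on $S^3$}\label{s:blow}

\begin{lemma}\label{l:local}
Consider a sequence of smooth positive functions $u,k$ satisfying \eqref{eq:G3} in $\R^3$, with $u(0)=k(0)=1$. Suppose that $R\to\infty$ and
\[
u+k+k^{-1}+R|\nabla k|+R^2|D^2k|\le C\quad\text{in }B_{3R}.
\]
Then along a subsequence $u$ converges in $C^2_{\rm loc}$ to a bubble $U$, and eventually
\[
u\le2U\ \text{ in }B_R,\qquad|\nabla k(0)|+\int_{|z|>R}\frac{d\nu(z)}{|z|}\le CR^{-2}.
\]
\end{lemma}

\begin{proof}
The convergence follows from elliptic estimates and \cite{CGS}. Let $r\le R$ be the largest radius with $u\le2U$ in $B_r$. Then $r\to\infty$. Put $h:=\int_{|z|>r}|z|^{-1}d\nu$.

The kernel in \eqref{eq:P1} is positive, and it is at least $c/|z|$ for $|x|\le1$. Since $\int(1+|x|^2)U^6<\infty$, we get
\[
h\le C\big(|\nabla k(0)|+R^{-2}+r^{-3}\big).
\]
For $|z|>r$ we have $\int_{B_r}|x-z|^{-2}d\nu(x)\le C|z|^{-2}$. So \eqref{eq:P2} gives
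\[
|\nabla k(0)|\le C\big(R^{-2}+r^{-4}+h/r\big).
\]
Together these yield $h+|\nabla k(0)|\le Cr^{-2}$. It remains to prove that $r=R$.

The bound on $h$ gives $\nu(B_{4r}\setminus B_{r/4})\le C/r$. Let $r/2\le|x|\le2r$. In the integral $u(x)=\int|x-z|^{-1}d\nu$, the ball $|z-x|<r^{-1/3}$ contributes at most $Cr^{-2/3}$, because $u\le C$. The rest of $B_{4r}\setminus B_{r/4}$ contributes at most $r^{1/3}\cdot C/r$, and all other $z$ contribute at most $C/r$. Hence $u(x)\le Cr^{-2/3}$.

Now let $|x|=r$. By the last estimate, the ball $|z-x|<r/2$ contributes at most $Cr^2r^{-10/3}=o(1/r)$ to $u(x)$. The rest of $\{|z|>r\}$ contributes at most $3h=o(1/r)$. By dominated convergence, the rest of $B_r$ contributes
\[
\frac{1+o(1)}r\cdot\frac3{4\pi}\int U^5=(1+o(1))U(x).
\]
So $u<2U$ on $\partial B_r$, which forces $r=R$.
\end{proof}

From now on $u$ is a sequence of solutions of \eqref{eq:main} on $S^3$ with $\la\to\infty$, and $M:=\nu(S^3)$. By \eqref{eq:G3} we have $u\ge M/2$. Therefore
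\begin{equation}\label{eq:lower}
M\ge\nu\big(B(P,\la^{-1/2})\big)\ge c\la^{-3/2}M^5\qquad(P\in\cP),
\end{equation}
and in particular $M\le C\la^{3/8}$.

\begin{lemma}\label{l:structure}
Along a subsequence there are a set $\cB$ of critical points of $f$, possibly empty, a number $\delta\in(0,1)$, and widths $\mu_\theta=o(\la^{-1/2})$, $\theta\in\cB$, with the following properties. Put
\[
M_\theta:=k(\theta)^{-1/4}\mu_\theta^{1/2},\qquad B_\theta:=B(\theta,\delta\la^{-1/2}),\qquad\Omega:=S^3\setminus\bigcup_{\theta\in\cB}B_\theta .
\]
Then for $\theta\in\cB$
\begin{enumerate}
\item[(a)] $k(\theta)^{1/4}\mu_\theta^{1/2}u_\theta(\mu_\theta x)$ converges locally uniformly to a bubble;
\item[(b)] $u(\xi)\le CM_\theta(\mu_\theta+|\xi-\theta|)^{-1}$ in $2B_\theta$;
\item[(c)] $\nu(S^3\setminus B_\theta)\le C\la k(\theta)^{1/2}M_\theta^3$.
\end{enumerate}
Moreover
\begin{enumerate}
\item[(d)] $u\le CM/\sigma$ in $\Omega$.
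\end{enumerate}
\end{lemma}

\begin{proof}
Properties (a)--(c) survive a decrease of $\delta$. Indeed, by (b) the shell that is removed has mass at most $C\la k(\theta)M_\theta^5=C\la k(\theta)^{1/2}M_\theta^3\mu_\theta$.

Start with $\cB=\emptyset$, and suppose that (a)--(c) hold for some $\cB$. Let $\omega:=\sigma^{1/2}k^{1/4}u$. By (b), $\omega\to0$ on $2B_\theta\setminus\frac12B_\theta$. Assume that $\max_\Omega\omega\to\infty$, and let $y$ be a maximum point. Then $y$ lies outside all the balls $2B_\theta$, so $B(y,\delta\sigma(y))\subset\Omega$, and $u\le Cu(y)$ on this ball. With $\mu:=\sigma(y)/\omega(y)^2$, Lemma \ref{l:local} applies to
\[
k(y)^{1/4}\mu^{1/2}u_y(\mu x),\qquad k_y(\mu x)/k(y),\qquad R=\delta\sigma(y)/(4\mu).
\]
It gives $\mu\la|\nabla f(y)|\le C\mu^2/\sigma(y)^2$, so $\sigma(y)\la|\nabla f(y)|\to0$. By the definition of $\sigma$ this implies $\sigma(y)\asymp\la^{-1/2}$, and then $|\nabla f(y)|\le C\mu$. Since $f$ is a Morse function, $|y-\theta'|\le C\mu$ for a critical point $\theta'$. Clearly $\theta'\notin\cB$ and $k(y)/k(\theta')\to1$. The other conclusions of Lemma \ref{l:local}, scaled back, give (a)--(c) for $\theta'$ with $\mu_{\theta'}=\mu$ and a smaller $\delta$. We add $\theta'$ to $\cB$.

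After finitely many steps $\omega$ is bounded on $\Omega$, and hence outside the balls $\frac12B_\theta$. For $\xi\in\Omega$ we then have $ku^4\le C\sigma(\xi)^{-2}$ on $B(\xi,\delta\sigma(\xi)/2)$. By Harnack's inequality, $u(\xi)$ is at most a constant times the mean of $u$ over $B(\xi,\delta\sigma(\xi)/4)$. By \eqref{eq:G3} this mean is at most $CM/\sigma(\xi)$.
\end{proof}

Note that (a) and (b) give $\nu(B_\theta)\asymp M_\theta$.

\begin{lemma}\label{l:alternative}
Along a subsequence one of the following holds:
\begin{enumerate}
\item[(I)] $\cB=\{\theta\}$ with $\theta\notin\cP$, and $\mu_\theta\le C\la^{5/2}k(\theta)$;
\item[(II)] $\cB\subset\cP$, $|\cB|\ge2$, and $\mu_\theta\asymp1/\la$ for all $\theta\in\cB$.
\end{enumerate}
In both cases $\int_\Omega ku^6\to0$.
\end{lemma}

\begin{proof}
{\bf Case 1: $\cB$ contains a point $\theta\notin\cP$.} By \eqref{eq:lower} and (c),
\[
\la^{-3/2}M_\theta^5\le C\la k(\theta)^{1/2}M_\theta^3 .
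\]
So $M_\theta^2\le C\la^{5/2}k(\theta)^{1/2}$, which is the bound on $\mu_\theta$ in (I). In particular $M_\theta$ is exponentially small, and $M\asymp M_\theta$ by (c). If $\cB$ contained another point $\theta'$, then (c) at $\theta'$ would give $M\le C\la M_{\theta'}^3\le C\la M^3$. This is impossible, so (I) holds.

\smallskip
{\bf Case 2: $\cB\subset\cP$.} Fix $r_0$ so small that the sets $D_P:=\cS_P(B_{r_0})$, $P\in\cP$, are disjoint and $-x\cdot\nabla f_P\ge c|x|^2$ in $B_{r_0}$. We claim that
\begin{equation}\label{eq:top}
\la\int_{D_P}|\xi-P|^2ku^6\le CM\,\nu(S^3\setminus D_P).
\end{equation}
Apply \eqref{eq:P1} to $u_P$ with $r=r_0$, and drop the positive boundary term. The kernel is at most $2|z||x-z|^{-2}$. By (d), the density of $\nu_P$ on $B_{r_0}\setminus B_{r_0/2}$ is at most $Ce^{-c\la}(\la M)^5\le CM$. Hence for $|z|>r_0$ the integral in $x$ is at most $CM/|z|$, and \eqref{eq:top} follows.

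Next we show that $\beta:=\la^{1/4}M\to0$. By (d) and \eqref{eq:gauss}, for $t\ge1$ the mass outside the balls $B(P,t\la^{-1/2})$, $P\in\cP$, is at most $C\beta^4e^{-ct^2}M$. For $t=C'\sqrt{\log(2+\beta)}$ with $C'$ large, this is at most $M/2$. So one of these balls has mass at least $cM$, and \eqref{eq:G3} gives $u\ge c\la^{1/4}\beta/t$ on the corresponding ball $B(P,\la^{-1/2})$. Now \eqref{eq:top} yields
\[
(\beta/t)^6\le CM^2=C\beta^2\la^{-1/2}.
\]
Thus $\beta^4/\log^3(2+\beta)\to0$, and so $\beta\to0$.

By (d) and \eqref{eq:gauss}, $\nu(\Omega)\le C\la M^5=C\beta^4M=o(M)$. Therefore $\cB\ne\emptyset$, and $M\asymp M_P$ for some $P\in\cB$. At this point the left side of \eqref{eq:top} is at least $c\la\mu_P^2=c\la M_P^4$, by (a). Hence
\[
c\la M^3\le\nu(S^3\setminus D_P)\le M .
\]
This shows $M\le C\la^{-1/2}$. It also shows $|\cB|\ge2$, because $\nu(\Omega)=o(\la M^3)$. For every $\theta\in\cB\setminus\{P\}$, property (c) gives
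\[
M\le C\nu(S^3\setminus B_\theta)\le C\la M_\theta^3\le C\la M^3 .
\]
So $M\asymp\la^{-1/2}$ and $M_\theta\asymp\la^{-1/2}$, which is (II).

In both cases $\int_\Omega ku^6\le CM^6\la^{3/2}\to0$ by (d) and \eqref{eq:gauss}.
\end{proof}

\section{Expansion of the reduced energy on $S^3$}\label{s:red}

We fix a set $J$ of critical points of $f$ and a scale $\bar\mu=\bar\mu(\la)$ of one of two types:
\begin{enumerate}
\item[(I)] $J=\{\theta\}$ with $\theta\notin\cP$, and $0<\bar\mu\le C\la^{5/2}k(\theta)$;
\item[(II)] $J\subset\cP$ with $|J|\ge2$, and $\bar\mu=1/\la$.
\end{enumerate}
Put $\Lambda:=1/k(\theta)$ for $\theta\in J$, and $\hat k:=\Lambda k$. So $\Lambda$ grows exponentially in case (I) and equals $1$ in case (II). If $u$ solves \eqref{eq:main}, then $\hat u:=\Lambda^{-1/4}u$ is a critical point of
\[
I(v):=\frac12\|v\|^2-\frac12\int\hat kv^6,\qquad\|v\|^2:=\int vLv,
\]
on $H^1(S^3)$. We identify $H^1$ with its dual, and we write
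\[
[v]:=\|\hat k^{1/4}v\|_{L^6}\le C\Lambda^{1/4}\|v\|.
\]

Let $p=(s_\theta,\eta_\theta)_{\theta\in J}$ range over a fixed compact convex set $Q\subset(\R_+\times\R^3)^J$ with nonempty interior. Let $U_\theta$ be the function on $S^3$ represented in the chart $\cS_\theta$ by $U_{\bar\mu s_\theta,\bar\mu\eta_\theta}$, and let $W_p:=\sum_{\theta\in J}U_\theta$. Then
\begin{equation}\label{eq:U}
LU_\theta=3U_\theta^5,\qquad|D_p^jU_\theta|\le C_jU_\theta,\qquad U_\theta\asymp\bar\mu^{1/2}(\bar\mu+|\xi-\theta|)^{-1}.
\end{equation}
Let $T_p$ be the span of the first derivatives of $W_p$ in $p$, and let $\Pi_p$ be the orthogonal projection onto $T_p^\perp$. The Gram matrix of these derivatives is uniformly positive definite, so $\Pi_p$ is bounded in $C^2(Q)$. Finally set
\[
\eps:=\la\bar\mu^2+\Lambda(\la^{1/2}\bar\mu)^{5/2}.
\]
Then $\eps^2\le C\la^{15/2}\bar\mu^3$ in case (I) and $\eps\asymp1/\la$ in case (II). In both cases $\Lambda^{1/4}\eps\to0$.

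\begin{lemma}\label{l:LS}
There is $\delta_0>0$ such that for large $\la$ and $p\in Q$ there is exactly one $w_p\in T_p^\perp$ with $[w_p]\le\delta_0$ and $I'(W_p+w_p)\in T_p$. It satisfies $\|w_p\|\le C\eps$, and
\[
\Phi(p):=I(W_p+w_p)=I(W_p)+O(\eps^2)\quad\text{in }C^2(Q).
\]
The function $W_p+w_p$ is a critical point of $I$ if and only if $D\Phi(p)=0$. It is then smooth and positive. If $D^2\Phi(p)$ is invertible with index $i$, this critical point is non-degenerate with Morse index $|J|+i$.
\end{lemma}

\begin{proof}
For $\theta\in J$ we have $|\hat k-1|\le C\la|\xi-\theta|^2$ in $B(\theta,\la^{-1/2})$, and $|\hat k-1|\le\Lambda$ everywhere. With \eqref{eq:U} this gives
\[
\|(\hat k-1)U_\theta^5\|_{L^{6/5}}\le C\eps,\qquad [W_p]\le C,\qquad\Big\|\hat kW_p^4-\sum U_\theta^4\Big\|_{L^{3/2}}\to0 .
\]
In case (II) also $\|U_\theta^4U_{\theta'}\|_{L^{6/5}}\le C\bar\mu\le C\eps$ for $\theta\neq\theta'$. By \eqref{eq:U} the same bounds apply to derivatives in $p$. Hence $I'(W_p)=O(\eps)$ and $I''(W_p)=O(1)$ in $C^2(Q)$. Moreover
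\[
I''(W_p)=1-\sum A_\theta+o(1),\qquad A_\theta v:=L^{-1}(15U_\theta^4v).
\]

Each $A_\theta$ is conjugate to one fixed compact operator, by an isometry of $H^1$ induced by a conformal map. By Appendix \ref{s:app}, it has the simple eigenvalue $5$, the eigenvalue $1$ on the span of the derivatives of $U_\theta$, and the rest of its spectrum lies in $[0,\frac37]$. For different $\theta$ the isometries concentrate fixed functions at different points, so the eigenfunctions are asymptotically orthogonal. Therefore $\Pi_pI''(W_p)$, acting on $T_p^\perp$, has $|J|$ eigenvalues near $-4$, and the rest of its spectrum lies in $[\frac12,2]$.

The equation for $w\in T_p^\perp$ is
\[
\Pi_p\Big(I'(W_p)+I''(W_p)w-3\sum_{j=2}^5\binom5jL^{-1}\big(\hat kW_p^{5-j}w^j\big)\Big)=0 ,
\]
and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\hat kW_p^{5-j}w_1\cdots w_j\|_{L^{6/5}}\le C[W_p]^{5-j}[w_1]\cdots[w_{j-1}]\,\|w_j\| .
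\end{equation}
So two solutions with $[w],[w']\le\delta_0$ satisfy $\|w-w'\|\le C\delta_0\|w-w'\|$. This proves uniqueness for small $\delta_0$.

For existence put $w=\eps v$, divide by $\eps$, and add $(1-\Pi_p)v$ to the left side. We obtain a polynomial equation for $v\in H^1$ whose coefficients are bounded in $C^2(Q)$. Its linear part is uniformly invertible, and by \eqref{eq:holder} its nonlinear coefficients are $O(\Lambda^{1/4}\eps)=o(1)$. The contraction principle gives a solution $v_p$ that is bounded in $C^2(Q)$. Expanding the polynomial $I(W_p+\eps v_p)$ and using \eqref{eq:holder} gives the estimate for $\Phi$.

Let $u_p:=W_p+w_p$. Since $\|D_pw_p\|\to0$, the range of $D_pu_p$ is a complement of $T_p^\perp$. So $D\Phi(p)=0$ if and only if $I'(u_p)=0$. At such a point, differentiating $\Pi_pI'(u_p)=0$ shows that $I''(u_p)$ is block diagonal for this splitting. One block is $D^2\Phi(p)$, and the other is $o(1)$-close to $\Pi_pI''(W_p)$. This gives the index.

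Finally, the negative part of $u_p$ satisfies $u_p^-\le|w_p|$. Testing the equation with it gives $\|u_p^-\|^2\le C[w_p]^4\|u_p^-\|^2$, so $u_p\ge0$. Regularity \cite{BK} and the maximum principle finish the proof.
\end{proof}

\begin{lemma}\label{l:capture}
Every sequence of solutions with $\la\to\infty$ has a subsequence for which $\hat u=W_p+w_p$, with $J,\bar\mu$ of type {\rm(I)} or {\rm(II)} and $p$ in the interior of a fixed set $Q$.
\end{lemma}

\begin{proof}
Use Lemma \ref{l:alternative} with $J=\cB$, and with $\bar\mu=\mu_\theta$ or $\bar\mu=1/\la$. By Lemma \ref{l:structure}(a),(b) and dominated convergence, there is a fixed $p_0$ such that $\hat u-W_{p_0}\to0$ in $L^6(B_\theta)$ for all $\theta\in J$. On $B_\theta$ the function $\hat k$ is bounded, and it tends to $1$ on the scale $\bar\mu$. For $1\le\gamma\le\frac32$ we have
\[
\int_\Omega\hat k^\gamma\hat u^6\le\int_\Omega ku^6\to0,\qquad\int_\Omega(1+\hat k^\gamma)W_{p_0}^6\le C\Lambda^{3/2}(\la^{1/2}\bar\mu)^3\to0 .
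\]
Hence $[\hat u-W_{p_0}]\to0$, and $\hat k\hat u^5-\sum U_\theta^5\to0$ in $L^{6/5}$. By the equation, $\|\hat u-W_{p_0}\|\to0$.

Near $p_0$ we have $\|W_p-W_{p_0}\|\asymp|p-p_0|$. So $\|\hat u-W_p\|$ has a local minimum at some $p\to p_0$, and there $\hat u-W_p\in T_p^\perp$. By \eqref{eq:U}, $[W_p-W_{p_0}]\to0$. The uniqueness in Lemma \ref{l:LS} now gives $\hat u-W_p=w_p$.
\end{proof}

Write $H_\theta(s,\eta):=D^2f(\theta)(\eta,\eta)+s^2\Delta f(\theta)$.

\begin{lemma}\label{l:exp}
In case {\rm(I)} we have, in $C^2(Q)$,
\begin{equation}\label{eq:expI}
\Phi=\frac{\pi^2}4-\frac{\pi^2}{16}\la\bar\mu^2H_\theta(s,\eta)-\frac12a\bar\mu^3\big(s^3+o(1)\big),
\end{equation}
where
\[
a:=\int_{|x|>\la^{-1/2}}\hat k_\theta(x)|x|^{-6}dx\asymp\Lambda\la^{-3/2}.
\]
In case {\rm(II)}, $\la\big(\frac{\pi^2}4|J|-\Phi\big)$ converges in $C^2(Q)$ to
\begin{equation}\label{eq:expII}
\Psi_J:=\frac{\pi^2}{16}\sum_{\theta\in J}H_\theta(s_\theta,\eta_\theta)+2\pi\sum_{\theta\ne\theta'}\frac{\sqrt{s_\theta s_{\theta'}}}{|\theta-\theta'|},
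\end{equation}
where the second sum runs over ordered pairs in $J$.
\end{lemma}

\begin{proof}
{\bf Case (I).} The measure $|x|^{-6}dx$ corresponds to $|\xi-\theta|^{-6}dV$. Since $\int k\asymp\la^{-3/2}$ and $k\le e^{-c\la}$ near $\theta$, the size of $a$ follows. With $U=U_{\bar\mu s,\bar\mu\eta}$, formula \eqref{eq:A1} gives
\[
I(W_p)=\frac{\pi^2}4-\frac12\int_{\R^3}(\hat k_\theta-1)U^6 .
\]
For $j\le2$ we have $|D_p^jU^6|\le C\bar\mu^3(\bar\mu+|x|)^{-6}$, and
\begin{equation}\label{eq:tail}
\big|D_p^j\big(U^6-\bar\mu^3s^3|x|^{-6}\big)\big|\le C\bar\mu^4|x|^{-7}\quad\text{for }|x|\ge\bar\mu .
\end{equation}
For $|x|<\la^{-1/2}$ we expand
\[
\hat k_\theta-1=\tfrac\la2D^2f_\theta(0)(x)^2+\tfrac\la6D^3f_\theta(0)(x)^3+O(\la^2|x|^4).
\]
By \eqref{eq:A1}, the quadratic term contributes $\frac{\pi^2}8\la\bar\mu^2H_\theta+O(\la^{3/2}\bar\mu^3)$ to the integral. The cubic term is odd, so by \eqref{eq:tail} it contributes $O(\la\bar\mu^3)$. The remainder contributes $O(\la^{3/2}\bar\mu^3)$. By \eqref{eq:tail}, the region $|x|>\la^{-1/2}$ contributes $a\bar\mu^3(s^3+o(1))+O(\la^{3/2}\bar\mu^3)$. All the $O$-terms, and also $\eps^2$, are $O(\la^{15/2}\bar\mu^3)=o(a\bar\mu^3)$.

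\smallskip
{\bf Case (II).} We have $\langle U_\theta,U_{\theta'}\rangle=3\int U_\theta^5U_{\theta'}$, and $\int U_\theta^4U_{\theta'}^2=O(\la^{-2})$ for $\theta\ne\theta'$. Hence
\[
I(W_p)=\frac{\pi^2}4|J|-\frac12\sum_\theta\int(k-1)U_\theta^6+\sum_{\theta\ne\theta'}\int\Big(\frac32-3k\Big)U_\theta^5U_{\theta'}+O(\la^{-2}).
\]
Now $\la(k_\theta(x/\la)-1)\to\frac12D^2f(\theta)(x,x)$, and these functions are bounded by $C|x|^2$. By dominated convergence and \eqref{eq:A1},
\[
\la\int(k-1)U_\theta^6\to\frac{\pi^2}8H_\theta,\qquad\la\int\Big(\frac32-3k\Big)U_\theta^5U_{\theta'}\to-2\pi\frac{\sqrt{s_\theta s_{\theta'}}}{|\theta-\theta'|}.
\]
By \eqref{eq:U}, all of this holds in $C^2(Q)$.
\end{proof}

\section{Blow up analysis and reduction on $S^2$}\label{s:two}

Let $u$ be a sequence of solutions of \eqref{eq:main} on $S^2$ with $\la\to\infty$. By \eqref{eq:G2},
\[
e^{2u}=Ze^{2v},\qquad v(\xi):=2\int\log\frac2{|\xi-\xi'|}\,d\nu(\xi')\ge0,
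\]
with a constant $Z=Z(\la)>0$. Hence
\begin{equation}\label{eq:Z}
\nu\big(B(P,\la^{-1/2})\big)\ge cZ/\la\qquad(P\in\cP).
\end{equation}
Since $\nu$ has mass $1$, we also have for $r\le1$
\begin{equation}\label{eq:v}
ke^{2u}\le Cr^{-2}\ \text{ in }B(\xi,r)\quad\Longrightarrow\quad e^{2u(\xi)}\le C'Zr^{-4}.
\end{equation}
Let $\omega:=\sigma^2ke^{2u}$. We call the sequence \emph{low} if $\max\omega\to\infty$ and $\omega$ has maximum points that converge to some $\theta\notin\cP$.

\begin{lemma}\label{l:low}
If $\cP=\{P\}$, every sequence of solutions has a low subsequence.
\end{lemma}

\begin{proof}
Suppose that $\omega(\xi)\to\infty$ along some points $\xi$. Rescale at a maximum point of $(\sigma(\xi)-|\cdot-\xi|)^2ke^{2u}$ in $B(\xi,\sigma(\xi))$. The limit is a bubble by \cite{CL91}, so $\nu(B(\xi,\sigma(\xi)))\to1$. This cannot happen near two different points of $S^2$.

If there is no low subsequence, we may therefore assume that $\omega$ is bounded outside every fixed neighbourhood of $P$. Choose $r_0$ such that $\langle\nabla f,\nabla(\xi\cdot P)\rangle\ge c|\xi-P|^2$ in $B(P,r_0)$. By \eqref{eq:v}, $ke^{2u}\le CZ\la^4e^{-c\la}$ outside this ball. Since $e^{2u}\ge Z$, the identity \eqref{eq:KW} gives
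\[
0=\int\langle\nabla f,\nabla(\xi\cdot P)\rangle ke^{2u}\ge cZ\la^{-2}-CZ\la^4e^{-c\la},
\]
which is false for large $\la$.
\end{proof}

Fix any $\theta\notin\cP$. We work in the chart $\cS_\theta$, with $y$ in a small fixed disc about $0$ whose image stays away from $\cP$. Put
\[
\Lambda(y):=1/k_\theta(y)\ge e^{c\la},\qquad g_y(z):=\Lambda(y)k_\theta(y+z),\qquad q_{\mu,y}(x):=g_y(\mu x)-1 .
\]
Let $\Sigma$ be $\R^2\cup\{\infty\}$ with the round metric $4(1+|x|^2)^{-2}dx^2$. Its first spherical harmonics are
\[
\zeta'=(\zeta_1,\zeta_2)=\frac{2x}{1+|x|^2},\qquad\zeta_3=\frac{|x|^2-1}{1+|x|^2}.
\]
The substitution
\begin{equation}\label{eq:sub}
u_\theta(y+\mu x)=w(x)+\log\frac2{\mu(1+|x|^2)}+\frac12\log\Lambda(y)
\end{equation}
turns \eqref{eq:main} into $-\Delta_\Sigma w+1=(1+q_{\mu,y})e^{2w}$.

In this section $\|\cdot\|$ is the norm of $L^{6/5}(\Sigma)$. The kernel of $-\Delta_\Sigma-2$ is spanned by the $\zeta_j$, and $W^{2,6/5}(\Sigma)\subset C^0(\Sigma)$. So the implicit function theorem gives, for small $\|q\|$, a unique small pair $(w,\alpha)\in W^{2,6/5}(\Sigma)\times\R^3$ with
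\begin{equation}\label{eq:ift}
-\Delta_\Sigma w+1-(1+q)e^{2w}=-\frac3{4\pi}\sum_j\alpha_j\zeta_j,\qquad\int_\Sigma w\zeta_j=0 .
\end{equation}
The map $q\mapsto\alpha=(\alpha',\alpha_3)$ is smooth, and
\begin{equation}\label{eq:alpha}
\alpha_j(q)=\int_\Sigma q\zeta_j+\mathcal R_j(q),\qquad|\mathcal R_j(q)|\le C\|q\|^2,\quad\|D\mathcal R_j(q)\|\le C\|q\|.
\end{equation}
Each zero of $\alpha(q_{\mu,y})$ gives a smooth solution of \eqref{eq:main}.

We write $\cO(X)$ for a term that is bounded by $\la^CX$, together with its derivatives under $\partial_y$ and $\mu\partial_\mu$.

\begin{lemma}\label{l:exp2}
For $\mu\le\la^3/\Lambda(y)$ we have, with $q=q_{\mu,y}$ and $\Lambda=\Lambda(y)$,
\begin{align}
q&=\la\mu\nabla f_\theta(y)\cdot x+\cO(\Lambda\mu^{5/3})\quad\text{in }L^{6/5}(\Sigma),\label{eq:q}\\
\int_\Sigma q\zeta'&=2\pi\la\mu\nabla f_\theta(y)+\cO(\Lambda\mu^{5/2}),\label{eq:q1}\\
\int_\Sigma q\zeta_3&=\mu^2\Big(2\pi\Delta g_y(0)\log\frac1\mu+b(y)\Big)+\cO(\Lambda\mu^3).\label{eq:q3}
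\end{align}
Here $b$ does not depend on $\mu$, and $b\asymp\Lambda/\la$, $|\nabla b|\le\la^C\Lambda$. In particular $\|q\|\to0$.
\end{lemma}

\begin{proof}
The derivatives of $g_y(z)$ of order $j$ in $(y,z)$ are bounded by $C_j\la^j\Lambda$. So the Taylor remainders of first and second order at $z=0$ are bounded by $\la^C\Lambda\min(|z|^2,|z|)$ and $\la^C\Lambda|z|^{5/2}$, respectively. The same holds after applying $\partial_y$ or $z\cdot\nabla_z$. The first bound gives \eqref{eq:q}. The second gives \eqref{eq:q1}, by \eqref{eq:A2} and because the quadratic term is even.

For \eqref{eq:q3} write
\[
\int_\Sigma q\zeta_3=4\mu^2\int_{\R^2}(g_y(z)-1)\frac{|z|^2-\mu^2}{(\mu^2+|z|^2)^3}\,dz .
\]
Let $r_y$ be $g_y-1$ minus its Taylor polynomial of order two, the polynomial being cut off outside $B_1$. Then $|r_y|+|\partial_yr_y|\le\la^C\Lambda\min(|z|^3,1)$. The kernel differs from $|z|^{-4}$ by at most $C\min(|z|^{-4},\mu^2|z|^{-6})$, and its derivative under $\mu\partial_\mu$ obeys the same bound. The polynomial is integrated by \eqref{eq:A2}. This gives \eqref{eq:q3} with
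\[
b(y)=-2\pi\Delta g_y(0)+4\int r_y(z)|z|^{-4}dz .
\]
On a small fixed neighbourhood of $\cP$, the measure $|z|^{-4}dz$ is comparable to $dV$. There $g_y$ contributes an amount comparable to $\Lambda\int k\asymp\Lambda/\la$. Everything else in $b$ is $O(\la^C\Lambda e^{-c\la})$.
\end{proof}

\begin{lemma}\label{l:capture2}
Let $u$ be a low sequence with limit point $\theta$. Then there are $y\to0$ and $\mu\le C\la^2/\Lambda(y)$ such that $\alpha(q_{\mu,y})=0$ and $u$ is given by \eqref{eq:sub} with the function $w$ of \eqref{eq:ift}.
\end{lemma}

\begin{proof}
Let $\cS_\theta(y)$ be the maximum point of $\omega$. Define $\mu$ by $k_\theta(y)e^{2u_\theta(y)}=4\mu^{-2}$, and put $R:=\sigma(\cS_\theta(y))/\mu\to\infty$. Let $w$ be given by \eqref{eq:sub}, and let $\tilde u:=w+\log\frac2{1+|x|^2}$. This function satisfies \eqref{eq:G2} in $\R^2$ with curvature $1+q_{\mu,y}$; call its measure $\tilde\nu$. It is bounded above in $B_{2R}$, and by \cite{CL91} we have $w\to0$ locally uniformly in $\R^2$. From \eqref{eq:v} with $r=\mu$ we get
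\begin{equation}\label{eq:Z2}
Z\ge c\Lambda(y)\mu^2 .
\end{equation}

Fix $R_0$ such that eventually $\tilde\nu(B_{R_0})\ge\frac{15}{16}$. For $2R_0\le|x|\le R$ we use
\[
\tilde u(x)-\tilde u(0)=2\int\log\frac{|z|}{|x-z|}\,d\tilde\nu(z).
\]
For $|z|\le R_0$ the integrand is at most $\log(2R_0/|x|)$. For all $z$ it is at most $\log(1+|x|)+\log^+\frac1{|x-z|}$, and $\tilde\nu$ has bounded density near $x$. Hence $e^{2\tilde u}\le C(1+|x|)^{-7/2}$ in $B_R$.

Apply \eqref{eq:P1} to $\tilde u$ with $r=R$. The left side is at most $C/R\le C\la\mu$. The right side is at least $c\tilde\nu(\R^2\setminus B_R)$, which is at least $c\Lambda(y)\mu^2/\la$ by \eqref{eq:Z} and \eqref{eq:Z2}. So $\mu\le C\la^2/\Lambda(y)$, and $\|q_{\mu,y}\|\to0$ by Lemma \ref{l:exp2}.

The function $F:=(1+q_{\mu,y})e^{2w}$ is positive, has mean $1$ on $\Sigma$, and tends to $1$ pointwise in $\R^2$. So $-\Delta_\Sigma w=F-1\to0$ in $L^1$, and the mean of $w$ tends to $0$. By the inequality of Brezis and Merle \cite{BM}, $e^{2w}$ is then eventually bounded in $L^t$ for each $t<\infty$. Thus $F$ is bounded in $L^{8/7}$ and tends to $1$ in $L^{9/8}$. It follows that $w\to0$ uniformly on $\Sigma$.

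Replacing $(\mu,y)$ by $(\mu s,y+\mu\eta)$, with $(s,\eta)$ near $(1,0)$, replaces $w$ by
\[
\log\frac{s(1+|x|^2)}{1+|\eta+sx|^2}+o(1).
\]
The derivatives of the logarithm at $(1,0)$ are $-\zeta_3$ and $-\zeta'$. By Brouwer's degree, there is $(s,\eta)\to(1,0)$ for which the new $w$ is orthogonal to all $\zeta_j$. By the equation it tends to $0$ in $W^{2,6/5}$. So it is the solution of \eqref{eq:ift}, with $\alpha=0$.
\end{proof}

\begin{lemma}\label{l:solve2}
{\rm(a)} Suppose that $\alpha(q_{\mu,y})=0$ along a sequence with $y\to0$ and $\mu\le\la^3/\Lambda(y)$. Then $\theta$ is a critical point of $f$, $|y|=o(1/\la)$, and
\begin{equation}\label{eq:balance}
2\pi\la\Delta f(\theta)\log\frac1\mu+(1+o(1))\,b(0)=0 .
\end{equation}
In particular $\theta\in\cL$.

{\rm(b)} Let $\theta\in\cL$ and $\tau:=b(0)/(2\pi\la|\Delta f(\theta)|)\asymp\Lambda(0)/\la^2$. For large $\la$, the map $\alpha(q_{\mu,y})$ has exactly one zero with $|y|\le1/\la$ and $\tau/2\le\log(1/\mu)\le2\tau$.
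\end{lemma}

\begin{proof}
(a) The width $\mu$ is exponentially small. By \eqref{eq:q},
\[
\|q\|^2\le\la^C\mu^2(1+\Lambda\mu^{1/3})\le\la^{C'}\mu^{4/3}.
\]
So $\alpha'=0$, \eqref{eq:alpha} and \eqref{eq:q1} give $|\nabla f_\theta(y)|\le\la^C\mu^{1/3}$. Hence $\theta$ is a critical point and $|y|\le\la^C\mu^{1/3}$. It follows that $b(y)=(1+o(1))b(0)$, and that
\[
\Delta g_y(0)=\la\Delta f_\theta(y)+\la^2|\nabla f_\theta(y)|^2=\la\Delta f(\theta)+O(\la^C\mu^{1/3}).
\]
Now divide $\alpha_3=0$ by $\mu^2$ and use \eqref{eq:q3}. All error terms are $O(\la^C(1+\Lambda\mu^{1/3}))=o(b(0))$, which gives \eqref{eq:balance}.

(b) In this region $\Lambda(y)\asymp\Lambda(0)$. Every fixed power of $\la\Lambda$ or of $\log(1/\mu)$ is eventually smaller than $\mu^{-1/100}$. By \eqref{eq:alpha}--\eqref{eq:q1},
\[
\frac{\alpha'}{2\pi\la\mu}=\nabla f_\theta(y)+O(\mu^{9/10})
\]
in $C^1$ with respect to $(y,\log\mu)$. Since $D^2f(\theta)$ is invertible, $\alpha'=0$ has exactly one solution $y(\mu)$ with $|y|\le1/\la$, and $|y|+|\mu y'|\le C\mu^{9/10}$. Along this curve \eqref{eq:q} gives $\|q\|+\|\mu\frac d{d\mu}q\|\le\mu^{3/2}$. So by \eqref{eq:alpha} and \eqref{eq:q3}, along the curve,
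\[
\frac{\alpha_3}{\mu^2}=2\pi\la\Delta f(\theta)\log\frac1\mu+b(0)+O(\mu^{1/2})
\]
in $C^1$ with respect to $\log\mu$. This function is strictly monotone and changes sign on the given interval.
\end{proof}

\section{Existence and number of solutions}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:three}]
Consider first a sequence of critical points of $\Phi$ in case (I). By \eqref{eq:expI}, the equation $\partial_s\Phi=0$ reads
\[
\frac{\pi^2}8\la\Delta f(\theta)+\frac32a\bar\mu\big(s+o(1)\big)=0 .
\]
Since $a>0$, this forces $\theta\in\cL$, and
\[
\bar\mu s=(1+o(1))\mu^*,\qquad\mu^*:=\frac{\pi^2\la|\Delta f(\theta)|}{12a}\asymp\la^{5/2}k(\theta).
\]
So in case (I) it suffices to consider $\theta\in\cL$ and $\bar\mu=\mu^*$, which is an admissible scale. With this choice,
\[
\frac{\Phi-\pi^2/4}{\la\bar\mu^2}\longrightarrow-\frac{\pi^2}{16}\Big(D^2f(\theta)(\eta,\eta)+\Delta f(\theta)\big(s^2-\tfrac23s^3\big)\Big)\quad\text{in }C^2(Q).
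\]
The limit has only the critical point $(s,\eta)=(1,0)$. It is non-degenerate, with index $1+(3-\ind(\theta))$.

In case (II) the Hessian of $\Psi_J$ is negative definite, because $D^2f(\theta)<0$ and $\sqrt{ss'}$ is concave. The function $\Psi_J$ tends to $-\infty$ at infinity and takes positive values, so it has a positive maximum on $([0,\infty)\times\R^3)^J$. There some $s_{\theta'}$ is positive. Then every $s_\theta$ is positive, since otherwise $\partial\Psi_J/\partial s_\theta=+\infty$. Thus $-\Psi_J$ has exactly one critical point, a non-degenerate minimum.

In both cases, let $Q$ contain the critical point of the limit in its interior. By $C^2$ convergence, for large $\la$ the function $\Phi$ has exactly one critical point in $Q$, and it is non-degenerate with the same index. Lemma \ref{l:LS} turns these points into the solutions (I) and (II), with the stated Morse indices. They concentrate on different sets, so they are distinct, and there are $l+2^m-m-1$ of them.

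If there were a further solution for a sequence $\la\to\infty$, then by Lemma \ref{l:capture} it would come from a critical point of $\Phi$ in some fixed set $Q$. By what we have just shown, it would be one of the listed solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Lemma \ref{l:solve2}(b) gives a solution for each $\theta\in\cL$. It concentrates at $\theta$ and has the stated width. A further sequence of solutions with $\la\to\infty$ would have a low subsequence by Lemma \ref{l:low}. By Lemmas \ref{l:capture2} and \ref{l:solve2}, this subsequence eventually consists of the solutions already found.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Condition (b) says that $m+l\ge2$. For $N=3$, the number $2^m-m-1+l$ is positive exactly in this case.

Let $N=2$. If $m=1$ we apply Theorem \ref{t:two}. If $l\ge1$, Lemma \ref{l:solve2}(b) gives a solution for any $m$. It remains to find a solution when $m\ge2$ and $l=0$. If \eqref{eq:nd} holds, then $d=m-1\ne0$ and we are done by \eqref{eq:d}.

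Otherwise let $f^\eps:=f+\eps\psi$, where $\psi$ is supported near the critical points with $\Delta f=0$ and equals $|x|^2$ in stereographic coordinates near each of them. For small $\eps>0$, the function $f^\eps$ is a Morse function with the same critical points and the same set $\cP$. Its Laplacian is positive at all critical points outside $\cP$. By \eqref{eq:d}, there is a solution $u^\eps$ with curvature $e^{\la f^\eps}$.

We use the following fact from the proof of the a priori estimate in \cite{Han,CGY}. If positive curvatures converge in $C^2(S^2)$ to a positive function, then a subsequence of corresponding solutions either converges or blows up at a single point, at which the gradient and the Laplacian of the limit curvature vanish.

Suppose that $e^{\la f}$ admits no solution, for a sequence $\la\to\infty$. For each such $\la$, the solutions $u^\eps$ must blow up as $\eps\to0$, at a critical point outside $\cP$. A diagonal choice $\eps=\eps(\la)\to0$ gives a low sequence for the functions $f^\eps$. The estimates in Lemmas \ref{l:exp2}, \ref{l:capture2} and \ref{l:solve2}(a) use only bounds for finitely many derivatives of $f$ and the non-degeneracy of its critical points, so they are uniform in $\eps$. Hence \eqref{eq:balance} holds with $f^\eps$ in place of $f$, at a critical point $\theta\notin\cP$. Both of its terms are positive, a contradiction.
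\end{proof}

\appendix
\section{Formulas and integrals}\label{s:app}

For $U=U_{1,0}$ in $\R^3$, polar coordinates give
\begin{equation}\label{eq:A1}
\int U^5=\frac{4\pi}3,\qquad\int U^6=\frac{\pi^2}4,\qquad\int x_ix_jU^6=\frac{\pi^2}4\delta_{ij}.
\end{equation}
A conformal map takes any bubble to the constant $2^{-1/2}$ on $S^3$, and the operator $A_\theta$ to $\frac{15}4L^{-1}$. On spherical harmonics of degree $j$ this operator has the eigenvalue $15/(4j(j+2)+3)$, which equals $5,1,\frac37,\dots$ for $j=0,1,2,\dots$. The four harmonics of degree one correspond to the derivatives of the bubble in its parameters.

In two dimensions we have, for $i,j\le2$,
\begin{equation}\label{eq:A2}
\int_\Sigma x_i\zeta_j=2\pi\delta_{ij},\qquad\int_{|z|<1}\frac{|z|^2(|z|^2-\mu^2)}{(\mu^2+|z|^2)^3}\,dz=2\pi\log\frac1\mu-2\pi+O(\mu^2),
\end{equation}
where the error term is a smooth function of $\mu^2$.

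\end{document}
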